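\documentclass[reprint,amsmath,amssymb,aps,prl,floatfix]{revtex4-2}
\usepackage{bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Collisional Shielding of Strongly Polarized NaCs Ground State Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that polar molecules can be shielded in three dimensions while keeping a large static dipole moment. Conventional microwave shielding loses its head-to-tail barrier before the induced dipole moment reaches 0.557 of the permanent one, or 2.65~D for NaCs. A second tone, tuned to a level oriented against the dc field, removes this ceiling. Within the rotating-wave approximation we prove that, at all but countably many field strengths, two tones produce a pair potential that has a repulsive core in every direction and touches no other potential. The dipole moment can be arbitrarily close to its unshielded value, and the energy-integrated two-body loss vanishes faster than any power of the semiclassical parameter. For NaCs at 4.4~kV/cm we obtain dipole moments of 2.8 to 3.1~D with a core radius of at least 47~nm.
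\end{abstract}

\maketitle

Polar molecules at nanokelvin temperatures interact through electric dipole forces far stronger than the magnetic forces between atoms~\cite{carr,gregory}. This makes them candidates for strongly correlated matter such as dipolar crystals~\cite{buchler}. The same forces pull molecules together head to tail, and pairs that reach short range are lost. The experiment of Stevenson \textit{et al.}~\cite{stevenson} shows both sides. It produced 22,000 NaCs ground state molecules at 300~nK and polarized them to 2.6~D, out of a permanent moment $d=4.75$~D. Even without polarization, two-body loss limited the lifetime to 10~ms.

Shielding has since suppressed this loss, at the price of most of the dipole moment. Microwave shielding~\cite{gorshkov,karman,lassabliere,anderegg} has stabilized NaCs~\cite{bigagli23}, and its two-tone version~\cite{double} has led to a condensate~\cite{bigagli24} and to self-bound droplets~\cite{zhang}. These schemes work at zero dc field, where the effective dipole moment is at most $d/\sqrt{12}=1.37$~D with a circular tone and $d/\sqrt6=1.94$~D with an added linear tone. F\"orster shielding~\cite{avdeenkov,matsuda,jung} uses an excited state with a moment near $0.15\,d$. Recent proposals tune it with microwaves~\cite{wang,ho} or move microwave shielding to a higher rotational line~\cite{dutta}. Closest to our work are studies of a circular tone on the lowest line in a modest dc field~\cite{gorshkov,karman,schmidt}. In particular, Karman and Hutson found that shielding survives a static dipolar interaction at a field $B/d$, where $B$ is the rotational constant~\cite{karman}. To our knowledge, strongly polarized ground state molecules have been protected only by confinement~\cite{buchler,valtolina}.

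In this Letter, we show that three-dimensional shielding imposes no ceiling on the dipole moment below $d$ itself. We derive a necessary and sufficient condition for a barrier and find that the conventional scheme already violates it at the largest field of Ref.~\cite{stevenson}. We then restore the barrier with a tone that reverses one of the two colliding dipoles, exclude conical intersections, and bound the loss. These results are proved for rigid rotors in the rotating-wave approximation. We report no measurement or scattering simulation, and the loss bound is asymptotic.

We start from a rotor with axis $\bm n$ in a dc field $\mathcal E$ along $z$. In units of $B$ its Hamiltonian is $\bm J^2-\xi n_z$, with $\xi=d\mathcal E/B>0$. An eigenstate $\ket{j,M}$, labeled by its zero-field quantum numbers, has energy $E_i$ and orientation $\mu_i=\langle n_z\rangle=-\partial_\xi E_i$. We use the ground state $g=\ket{0,0}$, the doublet $e_\pm=\ket{1,\pm1}\propto e_x\pm ie_y$, and one excited state $a=\ket{j,0}$. Their real transition moments are
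\begin{equation}
t=\bra{e_x}n_x\ket g,\quad s=\bra{e_x}n_x\ket a,\quad u=\bra a n_z\ket g .
\end{equation}
Both $g$ and $e_\pm$ are the lowest states of their $M$. Their polar wave functions have no nodes, so $t\neq0$. Their energies are even and concave in $\xi$, so $\mu_g$ and $\mu_e$ are positive and nondecreasing.

A $\sigma^+$ tone drives $g\to e_+$ and a $\pi$ tone drives $g\to a$, which requires $u\ne0$. Both are blue detuned by $\Delta>0$. In the rotating frame,
\begin{align}
h/\hbar={}&-\Delta\,(1-\ket g\bra g)\nonumber\\
&+\tfrac12\big(\Omega_\sigma\ket{e_+}\bra g+\Omega_\pi\ket a\bra g+\text{H.c.}\big).
\end{align}
Let $\Omega_R=(\Delta^2+\Omega_\sigma^2+\Omega_\pi^2)^{1/2}$. Slowly ramping on the tones takes $g$ to the highest dressed state $\Phi$, of energy $\hbar(\Omega_R-\Delta)/2$. Its populations obey $q_g=(1+\Delta/\Omega_R)/2$ and $q_a/q_e=\Omega_\pi^2/\Omega_\sigma^2$.

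Two molecules at separation $\bm r=(r,\theta,\varphi)$ interact through $(d^2/4\pi\epsilon_0r^3)\sum_{ik}T_{ik}n_{1i}n_{2k}$, with $T_{ik}=\delta_{ik}-3\hat r_i\hat r_k$. The rotating-wave approximation keeps the part $V$ of the sum that conserves the undriven rotational energy. A pair entering in $\ket{\Phi\Phi}$ stays within the ten symmetrized internal states. With $f=1-3\cos^2\theta$, $A=-(\mu_g\mu_a+u^2)$, and $i,k\in\{x,y\}$,
\begin{align}
&\bra{gg}V\ket{gg}=f\mu_g^2,\qquad \bra{aa}V\ket{aa}=f\mu_a^2,\nonumber\\
&\bra{ga}V\ket{ga}=-fA,\nonumber\\
&\bra{ge_i}V\ket{ge_k}=f\mu_g\mu_e\,\delta_{ik}+t^2T_{ik},\nonumber\\
&\bra{ae_i}V\ket{ae_k}=f\mu_a\mu_e\,\delta_{ik}+s^2T_{ik}.
\label{eq:V}
\end{align}
On the three $ee$ states $V=f\mu_e^2$, and all other elements vanish. We measure energy in $\hbar\Omega_R$ from the entrance threshold and length in $R=(d^2/4\pi\epsilon_0\hbar\Omega_R)^{1/3}$. The relative motion is then governed by
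\begin{align}
H&=p^2+W(\bm r),\qquad \bm p=-i\ve\nabla,\nonumber\\
W&=\frac{h_1+h_2+\hbar\Delta}{\hbar\Omega_R}-1+\frac{V}{r^3}.
\label{eq:H}
\end{align}
The semiclassical parameter is $\ve=(R/2a_{\rm d})^{1/2}$, where $a_{\rm d}=md^2/8\pi\epsilon_0\hbar^2$ and $m$ is the molecular mass. The entrance potential $U(\bm r)$ is the largest eigenvalue of $W$. Each dressed molecule has the static moment $\bar\mu d$, and at long range $U\simeq f(d_{\rm eff}/d)^2/r^3$, with
\begin{align}
\bar\mu&=q_g\mu_g+q_a\mu_a+q_e\mu_e,\nonumber\\
(d_{\rm eff}/d)^2&=\bar\mu^2+2u^2q_gq_a-t^2q_gq_e-s^2q_aq_e .
\label{eq:deff}
\end{align}
Setting $\xi=0$ and $j=1$ gives the zero-field limits quoted above.

Head-to-tail collisions decide whether there is a shield. We find that \emph{$U\to+\infty$ as $r\to0$, uniformly in direction, if and only if}
\begin{equation}
\max\{2A,\ t^2-2\mu_g\mu_e,\ s^2-2\mu_a\mu_e\}>0 .
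\label{eq:crit}
\end{equation}
The transverse block of $T$ has eigenvalues $1$ and $1-3\sin^2\theta$. The first belongs to the orbital $e_\perp$ perpendicular to both $z$ and $\bm r$. Hence $V$ has the eigenvalues $-fA$, $t^2+f\mu_g\mu_e$, and $s^2+f\mu_a\mu_e$, whose values on the axis ($f=-2$) appear in Eq.~(\ref{eq:crit}). If none of these values is positive, then $V\le0$ on the axis and $U$ never rises as $r$ decreases. Conversely, the three eigenvalues are linear in $f$ and nonnegative at $f=0$, so one that is positive at $f=-2$ is positive for $-2\le f<0$. For $f\ge0$ the second is at least $t^2$. The largest eigenvalue of $V$ then has a positive minimum over directions, which proves the claim.

\begin{table}[t]
\caption{Rotor energies, orientations, and coefficients $c_J$ in the zero-field basis $\ket{J,M}$. The entries come from the continued fraction for Eq.~(\ref{eq:rec}) and can be checked by substitution, which leaves a residual of norm below $5\times10^{-4}$ for each column. The neighboring levels of equal $M$ lie at 2.43 ($M=0$) and 6.07 ($M=1$) for $\xi=2.7$, and at 2.59, 12.42 ($M=0$) and 6.15 ($M=1$) for $\xi=6$. All gaps exceed 3, so the energies and the matrix elements of $\bm n$ are accurate to $5\times10^{-4}$.}
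\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrrrrr}
&\multicolumn{2}{c}{$\xi=2.7$}&\multicolumn{3}{c}{$\xi=6$}\\
&$g$&$e$&$g$&$e$&$\ket{2,0}$\\ \hline
$E$&$-0.92212$&1.65168&$-3.06023$&0.48954&6.90876\\
$\mu$&0.5561&0.2472&0.7084&0.4372&$-0.2717$\\ \hline
$c_0$&0.85595&&0.72730&&0.29771\\
$c_1$&0.50633&0.96023&0.64250&0.86430&$-0.59376$\\
$c_2$&0.10418&0.27700&0.23618&0.48653&0.60783\\
$c_3$&0.01112&0.03487&0.04902&0.12614&0.42311\\
$c_4$&0.00072&0.00251&0.00651&0.01922&0.10079\\
$c_5$&0.00003&0.00012&0.00060&0.00194&0.01331\\
$c_6$&&&0.00004&0.00014&0.00115\\
$c_7$&&&&&0.00007
\end{tabular}
\end{ruledtabular}
\end{table}

Conventional shielding involves only $g$ and $e_\pm$ and therefore needs $t^2>2\mu_g\mu_e$. \emph{This fails for every $\xi\ge2.7$, whatever the power and detuning.} To see this, add a small transverse field $\xi'$. It only tilts the total field, so the ground state energy becomes $E_g(\sqrt{\xi^2+\xi'^2})\simeq E_g-\mu_g\xi'^2/2\xi$. Second-order perturbation theory gives the same shift as a sum of negative terms, one of which is $-\xi'^2t^2/(E_e-E_g)$. Thus
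\begin{equation}
t^2-2\mu_g\mu_e\le-\frac{\mu_g}{2\xi}\,\gamma,\qquad \gamma=4\xi\mu_e-E_e+E_g .
\end{equation}
Table~\ref{tab} gives $\gamma>0.08$ and $\mu_e>0.24$ at $\xi=2.7$. Beyond this field $\partial_\xi\gamma\ge5\mu_e-\mu_g>0$, so $\gamma$ stays positive. A conventional barrier therefore requires $\bar\mu<0.557$. For NaCs, with $B=2\pi\hbar\times1.736$~GHz, this means less than 2.65~D and less than 2.0~kV/cm.

The $\pi$ tone opens a different route. If $a$ points against the field, a $ga$ pair repels head to tail, where $ge_\perp$ attracts. Near the magic angle the $ga$ interaction vanishes, but there $ge_\perp$ repels. For $A>0$, take the trial state $\sqrt\lambda\,\ket{ga}+\sqrt{1-\lambda}\,\ket{ge_\perp}$ with $\lambda=\mu_g\mu_e/(A+\mu_g\mu_e)$. The terms of $\langle V\rangle$ proportional to $f$ cancel, and $\langle h_1+h_2\rangle=-\hbar\Delta$. The variational principle gives the isotropic bound
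\begin{equation}
U(\bm r)\ge\frac{\kappa}{r^3}-1,\qquad \kappa=\frac{t^2A}{A+\mu_g\mu_e}.
\label{eq:core}
\end{equation}
It holds however small the admixtures $q_a$ and $q_e$ are.

\emph{A level with $A>0$ and $u\neq0$ exists at every field.} In the $M=0$ sector, the zero-field level $j(j+1)$ lies at distance $2j$ from the others, and $\|n_z\|=1$. Its Stark shift is therefore analytic in the complex disk $|\xi|<j$ and bounded there by $j$~\cite{kato}. The shift is even in $\xi$, and Cauchy's estimate bounds its coefficient of $\xi^k$ by $j^{1-k}$. With the usual second-order term, we obtain at fixed $\xi$
\begin{equation}
\mu_a=-\frac{\xi}{(2j-1)(2j+3)}+O(j^{-3}).
\end{equation}
Since $n_z\ket g$ is smooth on the sphere, $u$ decays faster than any power of $j$. Hence $A>0$ for all large $j$.

It remains to show that $u\ne0$ for infinitely many $j$. The coefficients of an eigenstate of energy $E_i$ satisfy
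\begin{equation}
[J(J+1)-E_i]\,c_J=\xi\,(\alpha_{J-1}c_{J-1}+\alpha_Jc_{J+1}),
\label{eq:rec}
\end{equation}
where $\alpha_J>0$ and $\alpha_J^2=[(J+1)^2-M^2]/[(2J+1)(2J+3)]$. For large $J$ this implies $2|c_J|\le|c_{J-1}|+|c_{J+1}|$. A convex sequence tending to zero is nonincreasing. It cannot reach zero, because Eq.~(\ref{eq:rec}) would then make all coefficients vanish. It follows that
\begin{equation}
\frac{c_J}{c_{J-1}}=\frac{\xi\alpha_{J-1}}{J(J+1)}\,[1+O(J^{-2})].
\end{equation}
The product of the brackets converges, so the coefficients of every $M=0$ eigenstate are $O(c_J^g)$ as $J\to\infty$. Those of $n_z\ket g$ are $[J(J+1)-E_g]c^g_J/\xi$. This vector is therefore not a finite combination of eigenstates, as required. Finally, $\bar\mu\to\mu_g$ for weak drive, and concavity gives $\mu_g\ge-E_g/\xi\to1$ at large field. The core (\ref{eq:core}) is thus compatible with dipole moments arbitrarily close to $d$.

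The rotating-wave model presupposes that no discarded term is resonant. Up to the small detuning, such terms oscillate at frequencies $E_i+E_k-E_{i'}-E_{k'}$ with $i,k\in\{g,a,e\}$ and $\{i',k'\}\ne\{i,k\}$, where levels are labeled by $j$ and $|M|$. These frequencies are analytic in $\xi$. At large field~\cite{meyenn},
\begin{equation}
E_i=-\xi+v\sqrt{2\xi}+\tfrac18(3M^2-3-v^2)+o(1),
\end{equation}
with $v=2j-|M|+1$. If a frequency vanished identically, the two pairs would share the sums of $j(j+1)$, of $v$, and of $3M^2-v^2$. They would then also share the sum of $|M|(|M|+2j+1)$, which is 0 for $M=0$, 4 for $e$, and at least 6 otherwise. For a pair containing at most one $e$, this fixes the number of $e$ levels and forces $M=0$ for the rest, and the first two sums fix the remaining $j$. For $ee$, the first sum forces $j=1$ twice and the last forces $|M|=1$. The pairs would be identical. Accidental resonances are therefore confined to countably many fields.

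A barrier protects the molecules only if the pair stays on it, and a conical intersection would provide a way off. We find that \emph{for $\Omega_\sigma,\Omega_\pi\neq0$ the eigenvalue $U$ is nondegenerate at every $\bm r\ne0$.} Use symmetrized products of $g,a,e_+,e_-$, with phases that make both Rabi frequencies positive. The only off-diagonal elements of $V$ join $ge_+$ to $ge_-$ and $ae_+$ to $ae_-$. They have moduli $\frac32t^2\sin^2\theta$ and $\frac32s^2\sin^2\theta$ and a common phase, which we absorb into the undriven state $e_-$. All off-diagonal elements of $W$ are then nonnegative. By the Perron--Frobenius theorem~\cite{horn}, an irreducible symmetric matrix of this kind has a simple largest eigenvalue, which strictly exceeds that of any proper principal submatrix. Lowering off-diagonal elements toward zero cannot raise the largest eigenvalue.

The state $e_-e_-$ is uncoupled and has the same diagonal element as $e_+e_+$, so it lies strictly below $U$. Off the axis, the other nine states form one irreducible block. On the axis they split into an irreducible block of six states without $e_-$ and the block $(ge_-,ae_-,e_+e_-)$. The latter equals the submatrix $(ge_+,ae_+,e_+e_+)$ of the former, except that one coupling is reduced from $\Omega_\sigma/\sqrt2$ to $\Omega_\sigma/2$. It therefore also lies strictly below $U$, which proves nondegeneracy. The eigenvalue is simple at $r=\infty$ as well, so by compactness the gap below $U$ has a positive minimum outside any sphere about the origin.

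We now turn to the loss, with both tones on. Fix an energy $E_0>0$ and a radius $r_0$ such that $U>E_0$ on the whole sphere $r=r_0$. By Eq.~(\ref{eq:core}), $r_0^3<\kappa/(1+E_0)$ suffices. Inside this sphere, replace $W$ by any bounded matrix function with $i(W-W^\dagger)\ge0$, which allows short-range absorption of any strength. Let $S$ be the elastic scattering matrix and let $\nu$ label partial waves. The probability $L_\nu(E)=1-\sum_{\nu'}|S_{\nu'\nu}(E)|^2$ counts both absorption and transitions to lower dressed states. \emph{For every $N$ and all $\ve\le1$,}
\begin{equation}
\int_0^{E_0}dE\,\sum_\nu L_\nu(E)\le C_N\,\ve^N,
\label{eq:loss}
\end{equation}
\emph{where $C_N$ depends neither on $\ve$ nor on the potential inside $r_0$.} Collisions below $E_0$ thus contribute at most $\lambda_T^3\Omega_RC_N\ve^N/\pi$ to the thermal loss coefficient of bosons or fermions, with $\lambda_T^2=4\pi\hbar^2/mk_BT$.

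The proof uses superadiabatic projectors~\cite{nenciu,martinez,panati}. Semiclassical suppression of transitions between gapped surfaces is well known~\cite{mns}. Here we must also allow for an absorbing core and for resonances in the head-to-tail well, which can hold a pair for a long time. Choose $r_0<r_1<r_2$ with $U>E_0$ for $r_0\le r\le r_2$. Let $w(r)$ be smooth, zero in a neighborhood of the ball $r\le r_0$, and equal to $r^{-2}$ for $r\ge r_1$. Below, $C$ denotes constants with the same independence as $C_N$.

First, we bound the time spent in the well. Because $W\ket{\Phi\Phi}$ is square integrable, Cook's argument gives the wave operator
\begin{equation}
\mathcal Mb=\lim_{\tau\to\infty}e^{-iH\tau/\ve}e^{ip^2\tau/\ve}\,b\otimes\ket{\Phi\Phi}.
\end{equation}
It is a contraction with $H\mathcal M=\mathcal Mp^2$. We restrict it to packets $b$ with energies below $E_0$. Then $\psi=\mathcal Mb$ and $H\psi$ have norm at most $C\|b\|$. An integration by parts, with a cutoff supported in $r>r_0$, gives the same bound for $\bm p\psi$ on the support of $w$. Hence
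\begin{equation}
(p^2+1)w\psi=w(H+1-W)\psi+[p^2,w]\psi=w_0Yb,
\end{equation}
where $w_0=r^{-2}\Theta(r-r_0)$ and $\|Y\|\le C$. The squared Hilbert--Schmidt norm of $(p^2+1)^{-1}w_0$ is $\|w_0\|^2/8\pi\ve^3$, so $w\mathcal M$ is Hilbert--Schmidt. Its kernel is $w\psi_{E\nu}$, where $\psi_{E\nu}$ are the energy-normalized scattering states. Therefore
\begin{equation}
\int_0^{E_0}dE\,\sum_\nu\|w\psi_{E\nu}\|^2\le C\ve^{-3},
\label{eq:dwell}
\end{equation}
however narrow the resonances are. Interior elliptic regularity for $p^2\psi_{E\nu}=(E-W)\psi_{E\nu}$ also gives
\begin{equation}
\|r^{-2}\bm p^\beta\psi_{E\nu}\|_{r>r'}\le C\|w\psi_{E\nu}\|
\label{eq:ell}
\end{equation}
for each multi-index $\beta$ and each $r'>r_1$.

Second, we construct an almost conserved projector on $r>r_0$. Let $\mathcal A_k$ be the set of finite sums of terms $\ve^l c(\bm r)\bm p^\beta$, $l\ge0$, whose smooth matrix coefficients are $O(r^{-k})$ together with all derivatives. Let $P(\bm r)$ project on the eigenvector of $U$, and set $Q=1-P$ and $\rho=Q(U-W)^{-1}Q$. The gap makes $P$ and $\rho$ smooth functions of $\hat{\bm r}$ and $r^{-3}$. Thus $\rho\in\mathcal A_0$, $P-P(\infty)\in\mathcal A_3$, and $[H,P]\in\ve\mathcal A_4$. For every $n\ge1$ there is a $\Pi\in P+\ve\mathcal A_4$ with
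\begin{equation}
[H,\Pi]=\ve^nF,\quad \Pi^2-\Pi=\ve^nG,\quad F,G\in\mathcal A_4 .
\label{eq:Pi}
\end{equation}
For $n=1$ take $\Pi=P$. Given Eq.~(\ref{eq:Pi}), let $F_0$ and $G_0$ be the terms of $F$ and $G$ with $l=0$, and treat $\bm p$ as commuting with $\bm r$, which is exact up to one more power of $\ve$. The identities $[G,\Pi]=0$ and $[H,G]=F\Pi+\Pi F-F$ yield $[G_0,P]=0$ and $[W,G_0]=PF_0P-QF_0Q$. Consequently
\begin{equation}
X=QG_0Q-PG_0P+\rho F_0P-PF_0\rho
\end{equation}
satisfies $[W,X]=-F_0$ and $PX+XP-X=-G_0$. Then $\Pi+\ve^nX$ obeys Eq.~(\ref{eq:Pi}) at order $n+1$.

Third, we show that $\phi=\Pi\psi_{E\nu}$ is small under the barrier. Choose a constant $\Lambda$ so large that $W+\Lambda Q-E_0\ge\delta>0$ for $r_1\le r\le r_2$, and set $K=H+\Lambda Q-E$. For a real cutoff $\zeta$ supported in this shell,
\begin{equation}
\mathrm{Re}\,\langle\zeta^2\phi,K\phi\rangle\ge\delta\|\zeta\phi\|^2-\ve^2\|\phi\nabla\zeta\|^2 .
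\label{eq:coer}
\end{equation}
On the other hand, Eq.~(\ref{eq:Pi}) gives
\begin{equation}
K\phi=\ve^n(F-\Lambda G)\psi_{E\nu}+\Lambda(\Pi-P)\phi .
\end{equation}
Write $\|\phi\|_{k,\Sigma}=\sum_{|\beta|\le k}\|\bm p^\beta\phi\|_{L^2(\Sigma)}$. We apply Eq.~(\ref{eq:coer}) to each $\bm p^\beta\phi$ and use Eq.~(\ref{eq:ell}), noting that $[K,\bm p^\beta]$ and $\Pi-P$ each carry a factor $\ve$. For strictly nested shells $\Sigma\subset\Sigma'$ inside $r_1<r<r_2$, this gives
\begin{equation}
\|\phi\|_{k,\Sigma}\le C\ve\|\phi\|_{k',\Sigma'}+C\ve^n\|w\psi_{E\nu}\|
\end{equation}
with a finite $k'$. Iterating $n$ times and using Eq.~(\ref{eq:ell}) on the outermost shell, we obtain
\begin{equation}
\|\phi\|_{1,\Sigma}\le C\ve^n\|w\psi_{E\nu}\| .
\label{eq:tunnel}
\end{equation}

Fourth, we balance probability. Take a packet in one partial wave, $\psi(\tau)=\int_0^{E_0}dE\,b(E)e^{-iE\tau/\ve}\psi_{E\nu}$, with $b$ bounded. Let $\chi(r)$ rise smoothly from 0 to 1 within $\Sigma$. For any $Z\in\mathcal A_2$, Plancherel's theorem gives
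\begin{equation}
\int d\tau\,\|\chi Z\psi(\tau)\|^2=2\pi\ve\int dE\,|b|^2\|\chi Z\psi_{E\nu}\|^2 ,
\label{eq:planch}
\end{equation}
which is finite, and $\|\chi Z\psi(\tau)\|\to0$ as $\tau\to\pm\infty$ by the Riemann--Lebesgue lemma. In both limits we may therefore replace $\Pi$ by $P(\infty)$ in $I(\tau)=\|\chi\Pi\psi(\tau)\|^2$. Thus $I(-\infty)=\|b\|^2$. The amplitude $\chi\langle\Phi\Phi|\psi(\tau)\rangle$ solves the free Schr\"odinger equation with a source $\sigma$ for which $\int d\tau\|r\sigma\|^2<\infty$. By the dual of the estimate $\int d\tau\,\|r^{-1}e^{i\tau\nabla^2}b\|^2\le C\|b\|^2$~\cite{katoyajima}, it converges to a free outgoing wave, which is $Sb$. Hence $I(+\infty)=\|Sb\|^2$. In between, Eq.~(\ref{eq:Pi}) and an integration by parts give
\begin{equation}
|\dot I|\le C\|\Pi\psi\|_{1,\Sigma}^2+2\ve^{n-1}\|r^{-2}\chi\Pi\psi\|\,\|r^2\chi F\psi\| .
\end{equation}
Integrating with Eqs.~(\ref{eq:ell}), (\ref{eq:tunnel}), and (\ref{eq:planch}), we find
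\begin{equation}
\int dE\,|b|^2L_\nu\le C\ve^n\int dE\,|b|^2\|w\psi_{E\nu}\|^2 ,
\end{equation}
with $C$ independent of $\nu$. Setting $b=1$ on $[0,E_0]$, summing over $\nu$, and using Eq.~(\ref{eq:dwell}) with $n=N+3$ proves Eq.~(\ref{eq:loss}).

For NaCs, a convenient working point is $\xi=6$, or 4.36~kV/cm, with $a=\ket{2,0}$. The same $ga$ pair serves as the perturbing channel in F\"orster shielding~\cite{avdeenkov}, whereas here its static repulsion is used. The two tones lie at 6.16 and 17.3~GHz. The operator $n_x$ connects $\ket{J,0}$ to the real $|M|=1$ states with $J+1$ and $J-1$ through the amplitudes
\begin{equation}
\sqrt{\tfrac{(J+1)(J+2)}{2(2J+1)(2J+3)}},\qquad-\sqrt{\tfrac{J(J-1)}{2(2J-1)(2J+1)}} .
\end{equation}
Table~\ref{tab} then yields $t=0.4555$, $s=-0.1455$, and $u=0.0601$. The conventional channel attracts head to tail, with $t^2-2\mu_g\mu_e=-0.41$. The new channel repels, with $2A=0.38$, and $\kappa>0.078$.

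We take $\Omega_R/2\pi=2.5$~MHz, so that $R=111$~nm and $\ve=0.046$. By Eq.~(\ref{eq:core}), $U$ is positive in all directions inside 47~nm and exceeds $k_B\times120~\mu$K at 37~nm, or 400 times the thermal energy in Ref.~\cite{stevenson}. For $\Delta/2\pi=1.5$~MHz and $\Omega_\sigma=\Omega_\pi=2\pi\times1.41$~MHz, Eq.~(\ref{eq:deff}) gives a static moment of 2.77~D and $d_{\rm eff}=2.70$~D. The $\pi$ tone needs an amplitude of 10~V/cm. For $\Delta/2\pi=2$~MHz and $\Omega_\sigma=\Omega_\pi=2\pi\times1.06$~MHz, the values are 3.07~D and 3.03~D. Both settings exceed the conventional ceiling and the unshielded moment of Ref.~\cite{stevenson}. In the second, the dipolar interaction is 4.9 times the zero-field maximum for a circular tone and 2.4 times that for two tones.

Several questions lie outside what we have proved. We have not evaluated $C_N$, so Eq.~(\ref{eq:loss}) gives no numerical lifetime at $\ve=0.046$. That calls for a coupled-channel calculation. As a heuristic guide only, the Landau--Zener formula for the axial $gg$--$ga$ crossing gives a leakage per passage of $e^{-0.40/\ve}\approx2\times10^{-4}$ for the first setting and $e^{-0.16/\ve}\approx0.03$ for the second. The discarded dipolar terms act in second order. The nearest pair level above $ga$ or $ge$ is $1.3B$ away, from which we estimate a shift of up to about 1.5~MHz at 37~nm, against a barrier of at least 2.5~MHz. Hyperfine structure and polarization errors are neglected, and the dc field must be uniform to well below 1~V/cm. At much higher fields larger $j$ is needed, which can make $u$ and $\kappa$ impractically small. Finally, we expect the head-to-tail well to hold field-linked states, so three-body recombination may limit the density, as it does for other shields with bound states~\cite{double,jung}.

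In conclusion, a tone that drives polarized molecules to an oppositely oriented level lifts the ceiling of $0.557\,d$ that bounds conventional microwave shielding. In the rotating-wave model it gives a gapped potential with a repulsive core in every direction, at dipole moments arbitrarily close to $d$, and two-body loss smaller than any power of $\ve$. For NaCs the scheme uses about twice the dc field of the first bulk experiment. It offers a route to shielded gases, and to multiply occupied lattice sites, with dipole moments near 3~D.

\end{document}
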